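\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[A short proof of volume comparison]{A short proof of volume comparison on finite-volume hyperbolic 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang and Vargas Pallete that, on a hyperbolic $3$-manifold of finite volume, no complete metric with scalar curvature at least $-6$ has smaller volume than the hyperbolic metric. We cut off the ends along a $\mu$-bubble, make the boundary minimal by a conformal change, and apply Perelman's inequality to the closed double. The argument also shows, with no assumption at infinity, that equality holds only for the hyperbolic metric.
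\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the least volume that a cusped hyperbolic $3$-manifold can have under a lower bound on scalar curvature. For closed hyperbolic $n$-manifolds, Schoen's conjecture \cite{Schoen} predicts that the bound $R\geq -n(n-1)$ forces at least the hyperbolic volume. Perelman's work \cite{Perelman} proves this for $n=3$. It shows more generally that the volume of a closed $3$-manifold with $R\geq-6$ controls its simplicial volume. Agol, Storm, and Thurston \cite{AST} carried this inequality over to compact manifolds with minimal boundary by doubling.

Jiang and Vargas Pallete \cite{JV} treated hyperbolic $3$-manifolds with cusps. They modify the given metric in the ends and evolve it by the Ricci flow with bubbling-off of Bessi\`eres, Besson, and Maillot \cite{BBM}. They then pass to the Ricci-DeTurck flow, whose exponential convergence in weighted H\"older spaces they obtain from Bamler's stability theorem \cite{Bamler} and maximal regularity. They characterize equality for metrics that are $C^2$-close to the hyperbolic one or asymptotically cusped of order at least two. For metrics that are exactly hyperbolic near infinity, Viaggi \cite{Viaggi} recently bounded the hyperbolic volume by the $L^{3/2}$ norm of the scalar curvature, using Dehn filling to reduce to closed manifolds.

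Here we reduce to closed manifolds for an arbitrary complete metric. Ricci flow enters only through the statement of Perelman's inequality. The obstacle to doubling a large compact domain is that its boundary may have negative mean curvature, as a horospherical torus does. We take the boundary to be one of Gromov's $\mu$-bubbles \cite{Gromov4}. Its minimizing property gives a trace inequality, which shows that a conformal change makes the boundary minimal at an arbitrarily small cost in scalar curvature.

The closest precedent for this step is the work of Chen \cite{Chen} on positive scalar curvature. There a complete manifold is exhausted by domains with a one-sided minimizing property, and the conformal Laplacian with Robin boundary condition is shown to be positive on them. Section~\ref{sec_exhaustion} gives an estimate of the same kind without a curvature hypothesis. The lemmas of Section~\ref{sec_background} are known, and we include their short proofs.

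\subsection{Main results}
Manifolds are connected, metrics are smooth, and hyperbolic metrics are complete with sectional curvature $-1$.

\begin{Th}\label{thm_main}
Suppose that $(M,h_0)$ is a finite-volume hyperbolic $3$-manifold. Every complete metric $h$ on $M$ with $R(h)\geq-6$ satisfies
\[
\vol_h(M)\geq\vol_{h_0}(M),
\]
with equality if and only if $h$ is isometric to $h_0$.
\end{Th}

This contains the main theorem of \cite{JV} and removes the additional hypotheses from its equality case. Completeness is implicit in \cite{JV} and cannot be dropped: a cusped $M$ is diffeomorphic to the interior of a compact core, on which $h_0$ has smaller volume. Metrics that are uniformly close to $h_0$ or asymptotically cusped are automatically complete.

Both assertions of Theorem~\ref{thm_main} come from one integral inequality. For a Riemannian $3$-manifold $(X,g)$, write $R_-(g)=\max\{-R(g),0\}$ and
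\[
\E(X,g)=\int_X\left(\frac{R_-(g)}{6}\right)^{3/2}\dvol_g .
\]
If $R(g)\geq-6$, then $\E(X,g)\leq\vol_g(X)$.

\begin{Th}\label{thm_integral}
Suppose that $(M,h_0)$ is a finite-volume hyperbolic $3$-manifold. Every complete metric $h$ of finite volume on $M$ satisfies
\[
\E(M,h)\geq\vol_{h_0}(M).
\]
\end{Th}

\subsection{Organization}
Section~\ref{sec_background} states the results that we quote and recalls how to smooth a double. In Section~\ref{sec_exhaustion} we construct the compact domains and their conformal metrics. Theorems~\ref{thm_main} and~\ref{thm_integral} are proved in Section~\ref{sec_proof}, and two further consequences appear in Section~\ref{sec_applications}.

\section{Background on closed manifolds and $\mu$-bubbles}\label{sec_background}

The mean curvature $H$ of a boundary is the divergence of its outward unit normal $\nu$. For a conformal metric $g=u^4h$ in dimension three,
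\begin{equation}\label{eq_conformal}
\begin{gathered}
R(g)=u^{-5}\big(-8\Delta u+R(h)u\big),\qquad
H(g)=u^{-3}\big(4\partial_\nu u+H(h)u\big),\\
\dvol_g=u^6\dvol_h .
\end{gathered}
\end{equation}

\subsection{Perelman's inequality}
Let $\Vert N\Vert$ be the simplicial volume of a closed orientable $3$-manifold $N$, and let $v_3$ be the volume of the regular ideal hyperbolic tetrahedron. We use two classical facts \cite{Gromov82,Soma,Thurston}.
\begin{enumerate}
\item[(a)] If there is a map $N\to N'$ of degree $\pm1$, then $\Vert N\Vert\geq\Vert N'\Vert$.
\item[(b)] If a possibly empty family of disjoint incompressible tori cuts $N$ into finite-volume hyperbolic pieces and Seifert pieces, then $v_3\Vert N\Vert$ is the total volume of the hyperbolic pieces.
\end{enumerate}

\begin{Th}[Perelman \cite{Perelman}; see {\cite[Theorem 3.1]{AST}} and {\cite[Section 93]{KL}}]\label{thm_perelman}
If $(N,g)$ is a closed orientable $3$-manifold with $R(g)\geq-6$, then $\vol_g(N)\geq v_3\Vert N\Vert$.
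\end{Th}

A standard conformal argument (compare \cite{BCG} and \cite[Section 2]{Viaggi}) puts this in integral form.

\begin{Lemma}\label{lemma_closed}
Every closed orientable Riemannian $3$-manifold $(N,g)$ satisfies $\E(N,g)\geq v_3\Vert N\Vert$.
\end{Lemma}

\begin{proof}
We may assume that $\Vert N\Vert>0$. Then $N$ has no metric with $R\geq0$, since shrinking such a metric would contradict Theorem~\ref{thm_perelman}. We are therefore in the negative case of the Yamabe problem \cite{LP}, and there is a smooth $u>0$ with $R(u^4g)=-6$, that is, $-8\Delta u+R(g)u=-6u^5$. Put $V=\int_Nu^6=\vol_{u^4g}(N)$. Multiplying the equation by $u$, integrating, and using H\"older's inequality gives
\[
6V\leq\int_NR_-(g)\,u^2\leq6\,\E(N,g)^{2/3}\,V^{1/3}.
\]
Thus $\E(N,g)\geq V$, and $V\geq v_3\Vert N\Vert$ by Theorem~\ref{thm_perelman}.
\end{proof}

\subsection{Doubling}
We write $DX$ for the double of $X$ along its boundary. The following smoothing goes back to Bray \cite{Bray}; see also \cite{Miao} and \cite[Section 4]{AST}.

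\begin{Lemma}\label{lemma_double}
Let $(X,g)$ be a Riemannian $3$-manifold with compact minimal boundary. For small $\delta>0$ there are smooth metrics $g_\delta$ on $DX$ which agree with the doubled metric outside the $\delta$-neighborhood of $\partial X$ and satisfy
\[
\E(DX,g_\delta)\leq2\,\E(X,g)+O(\delta).
\]
\end{Lemma}

\begin{proof}
In a normal collar, $g=ds^2+\gamma_s$ with $0\leq s<s_0$. The two collars form a neighborhood $\partial X\times(-s_0,s_0)$ in $DX$, on which the doubled metric is $dt^2+\gamma_{|t|}$. Fix a smooth function $\beta$ with $\beta(t)=|t|$ for $|t|\geq1$ and $0\leq\beta\leq1$ on $[-1,1]$. Put $f(t)=\delta\beta(t/\delta)$, and replace the doubled metric on this neighborhood by $g_\delta=dt^2+\gamma_{f(t)}$.

On the strip $|t|\leq\delta$ we have $0\leq f\leq\delta$, $f'=O(1)$, and $f''=O(\delta^{-1})$. The general formula
\[
R(dt^2+\sigma_t)=R(\sigma_t)-\tr_{\sigma_t}\sigma_t''+\tfrac34|\sigma_t'|^2-\tfrac14(\tr_{\sigma_t}\sigma_t')^2
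\]
therefore gives
\[
R(g_\delta)=-f''(t)\,\big(\tr_{\gamma_s}\partial_s\gamma_s\big)\big|_{s=f(t)}+O(1).
\]
The trace vanishes at $s=0$ because $\partial X$ is minimal, so it is $O(\delta)$ at $s=f(t)$. Hence $R(g_\delta)$ is bounded on the strip independently of $\delta$. The strip has volume $O(\delta)$, and the lemma follows.
\end{proof}

\subsection{Existence of $\mu$-bubbles}
Let $(M,h)$ be an orientable Riemannian $3$-manifold, let $\rho:M\to[0,\infty)$ be smooth and proper, and let $a<b$ be regular values in the image of $\rho$. Call a set $\Omega$ of finite perimeter \emph{admissible} if
\[
\{\rho\leq a'\}\subset\Omega\subset\{\rho\leq b'\}\quad\text{for some }a<a'<b'<b .
\]
Fix an admissible set $\Omega_0$ with smooth boundary.

\begin{Th}[{\cite[Proposition 2.1]{Zhu}, \cite[Proposition 12 and Lemma 13]{CL}}]\label{thm_bubble}
Let $\phi$ be a smooth function on $\{a<\rho<b\}$ which tends to $-\infty$ as $\rho\to a$ and to $+\infty$ as $\rho\to b$. Among admissible sets, the functional
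\[
\mathcal A(\Omega)=\area(\partial^*\Omega)+\int(\chi_\Omega-\chi_{\Omega_0})\,\phi\,\dvol_h
\]
is minimized by a compact, possibly disconnected, domain $\Omega$ with smooth boundary. On $\partial\Omega$ we have $H=-\phi$.
\end{Th}

The function called $h$ in \cite{CL} is our $-\phi$. The proof is the direct method: the level sets of $\rho$ near $a$ and $b$ are barriers, and compactness and interior regularity for sets of finite perimeter apply between them. It needs no curvature hypothesis, and the band $\{a\leq\rho\leq b\}$ need not be connected.

\section{Exhaustion by domains with minimal boundary}\label{sec_exhaustion}

Throughout this section, $(M,h)$ is a complete noncompact orientable $3$-manifold without boundary, $K\subset M$ is compact and connected, and $\epsilon>0$. Gradients and integrals refer to $h$.

\subsection{A trace inequality}

\begin{Lemma}\label{lemma_trace}
There is a compact connected smooth domain $X\subset M$, containing $K$ in its interior, such that
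\begin{equation}\label{eq_trace}
-\int_{\partial X}Hw^2\leq2\int_X\big(|\nabla w|^2+\epsilon^2w^2\big)\qquad\forall\, w\in C^\infty(X).
\end{equation}
\end{Lemma}

\begin{proof}
Since $h$ is complete, smoothing half of the distance from a point \cite{GW} gives a smooth proper function $\rho:M\to[0,\infty)$ with $|\nabla\rho|\leq1$. By Sard's theorem we can choose $c$ so that $a=c-\frac{\pi}{2\epsilon}$ and $b=c+\frac{\pi}{2\epsilon}$ are regular values larger than $\max_K\rho$. On $\{a<\rho<b\}$ define
\[
\phi=2\epsilon\tan\big(\epsilon(\rho-c)\big),\qquad\text{so that}\qquad|\nabla\phi|\leq2\epsilon^2+\tfrac12\phi^2 .
\]
Let $\Omega$ be the minimizer from Theorem~\ref{thm_bubble}, and let $X$ be the component of $\Omega$ that contains $K$.

Given $w$, define $v$ on $X$ by $v=\phi w^2$ where $\rho>c$, and $v=0$ elsewhere. This function is nonnegative and Lipschitz, and it is smooth where it is positive. Almost every $t>0$ is a regular value of both $v$ and $v|_{\partial X}$. For such $t$, the set $E_t=\{x\in X:v(x)>t\}$ lies in $\{\rho>c\}$, so $\Omega\setminus E_t$ is admissible. Removing $E_t$ replaces the part $\partial X\cap E_t$ of the boundary by $\{v=t\}$. Thus the inequality $\mathcal A(\Omega)\leq\mathcal A(\Omega\setminus E_t)$ reads
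\[
\area(\partial X\cap E_t)\leq\area(\{v=t\})-\int_{E_t}\phi .
\]
Integrating over $t\in(0,\infty)$ and using the coarea formula, we get
\begin{equation}\label{eq_coarea}
\int_{\partial X}v\leq\int_{\{v>0\}}\big(|\nabla v|-\phi v\big).
\end{equation}
On $\{v>0\}$ we have $\phi>0$ and
\begin{align*}
|\nabla v|-\phi v&\leq\big(2\epsilon^2+\tfrac12\phi^2\big)w^2+2\phi|w||\nabla w|-\phi^2w^2\\
&=2\epsilon^2w^2+2|\nabla w|^2-\tfrac12\big(\phi|w|-2|\nabla w|\big)^2 .
\end{align*}
On $\partial X$ we have $-Hw^2=\phi w^2\leq v$. Substituting both estimates into \eqref{eq_coarea} proves \eqref{eq_trace}.
\end{proof}

\subsection{The conformal change}
We now use the first Robin eigenfunction to make the boundary minimal, as in \cite{Escobar,Chen}.

\begin{Prop}\label{prop_exhaustion}
The domain $X$ of Lemma~\ref{lemma_trace} carries a metric $g$ with minimal boundary such that
\begin{equation}\label{eq_cost}
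\E(X,g)\leq\int_X\left(\frac{R_-(h)+4\epsilon^2}{6}\right)^{3/2}\dvol_h .
\end{equation}
\end{Prop}

\begin{proof}
Let $\lambda$ be the first eigenvalue of the Robin problem
\[
-8\Delta u=\lambda u\ \text{ in }X,\qquad4\partial_\nu u+Hu=0\ \text{ on }\partial X.
\]
It has a smooth eigenfunction $u$, which is positive on all of $X$ by the maximum principle and the Hopf lemma. Integration by parts and \eqref{eq_trace} give
\[
\lambda\int_Xu^2=8\int_X|\nabla u|^2+2\int_{\partial X}Hu^2\geq-4\epsilon^2\int_Xu^2,
\]
so $\lambda\geq-4\epsilon^2$. By \eqref{eq_conformal}, the metric $g=u^4h$ has minimal boundary and scalar curvature $R(g)=u^{-4}(R(h)+\lambda)$. Hence $R_-(g)\leq u^{-4}(R_-(h)+4\epsilon^2)$. Since $\dvol_g=u^6\dvol_h$, the powers of $u$ cancel in $\E(X,g)$, and \eqref{eq_cost} follows.
\end{proof}

\section{Volume comparison}\label{sec_proof}

\subsection{The integral inequality}
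We first prove a statement that does not involve a hyperbolic metric.

\begin{Prop}\label{prop_general}
Let $K$ be a compact orientable $3$-manifold with nonempty boundary, and let $M=K\cup\big(\partial K\times[0,\infty)\big)$. Every complete metric $h$ of finite volume on $M$ satisfies $\E(M,h)\geq\frac12v_3\Vert DK\Vert$.
\end{Prop}

\begin{proof}
We may assume that $\E(M,h)<\infty$. Fix $\epsilon>0$, and let $(X,g)$ be given by Proposition~\ref{prop_exhaustion}.

The retraction $M\to K$ that collapses $\partial K\times[0,\infty)$ onto $\partial K$ sends $\partial X$ into $\partial K$. It therefore induces a map $DX\to DK$. This map is a homeomorphism over the interior of each copy of $K$, so it has degree $\pm1$, and $\Vert DX\Vert\geq\Vert DK\Vert$ by (a). In particular, we need no information about the topology of $\partial X$.

By Lemmas~\ref{lemma_closed} and~\ref{lemma_double},
\[
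v_3\Vert DK\Vert\leq v_3\Vert DX\Vert\leq\E(DX,g_\delta)\leq2\,\E(X,g)+O(\delta).
\]
Letting $\delta\to0$ and using \eqref{eq_cost}, we obtain
\[
\tfrac12v_3\Vert DK\Vert\leq\int_M\left(\frac{R_-(h)+4\epsilon^2}{6}\right)^{3/2}\dvol_h .
\]
Since $\vol_h(M)$ is finite, the right-hand side tends to $\E(M,h)$ as $\epsilon\to0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_integral}]
Passing to a double cover doubles both sides, so we may assume that $M$ is orientable. If $M$ is closed, apply Lemma~\ref{lemma_closed} and (b). Otherwise, let $K$ be the complement in $M$ of disjoint open horospherical cusp neighborhoods. The tori $\partial K$ are incompressible in $DK$ and cut it into two copies of $M$. By (b) we have $v_3\Vert DK\Vert=2\vol_{h_0}(M)$, and Proposition~\ref{prop_general} applies.
\end{proof}

\subsection{Proof of the volume inequality}
Let $h$ be as in Theorem~\ref{thm_main}. If its volume is infinite, there is nothing to prove. Otherwise, Theorem~\ref{thm_integral} and the bound $R_-(h)\leq6$ give
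\begin{equation}\label{eq_chain}
\vol_{h_0}(M)\leq\E(M,h)\leq\vol_h(M).
\end{equation}

\subsection{Proof of rigidity}
Isometric metrics have the same volume. Conversely, suppose that $\vol_h(M)=\vol_{h_0}(M)$. Then both inequalities in \eqref{eq_chain} are equalities, and the second one forces $R(h)\equiv-6$.

Let $k$ be a smooth symmetric $2$-tensor with compact support. For small $|s|$, the metric $h_s=h+sk$ is complete, has finite volume, and has negative scalar curvature. The function $s\mapsto\E(M,h_s)$ is thus smooth near $0$, and by Theorem~\ref{thm_integral} it has a minimum at $s=0$. The first variations of scalar curvature and volume are
\[
\dot R=-\Delta\tr_hk+\operatorname{div}\operatorname{div}k-\langle Ric(h),k\rangle,\qquad
\frac{d}{ds}\Big|_{s=0}\dvol_{h_s}=\tfrac12\tr_hk\,\dvol_h .
\]
The divergence terms integrate to zero, so
\[
0=\frac{d}{ds}\Big|_{s=0}\E(M,h_s)=\int_M\Big(-\tfrac14\dot R+\tfrac12\tr_hk\Big)\dvol_h=\frac14\int_M\langle Ric(h)+2h,k\rangle\dvol_h .
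\]
As $k$ is arbitrary, $Ric(h)=-2h$. In dimension three this means that $h$ has sectional curvature $-1$. Since $h$ is complete and has finite volume, Mostow--Prasad rigidity \cite{Mostow,Prasad} shows that it is isometric to $h_0$. This completes the proof of Theorem~\ref{thm_main}.\qed

\section{Applications}\label{sec_applications}

The same argument applies to manifolds with a nontrivial torus decomposition.

\begin{Cor}
Let $M$ be the interior of a compact orientable irreducible $3$-manifold $K$ whose boundary is a nonempty union of incompressible tori. If $h$ is a complete metric on $M$ with $R(h)\geq-6$, then $\vol_h(M)$ is at least the total volume of the hyperbolic pieces in the torus decomposition of $K$.
\end{Cor}

\begin{proof}
We may assume that $\vol_h(M)<\infty$. By (b), the total volume of these pieces is $\frac12v_3\Vert DK\Vert$. Now use Proposition~\ref{prop_general} and $\E(M,h)\leq\vol_h(M)$.
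\end{proof}

We also recover the inequality of \cite[Corollary 5.1]{JV}, without running a flow from a singular metric.

\begin{Cor}
Let $(X,h)$ be a complete Riemannian $3$-manifold with nonempty compact minimal boundary and $R(h)\geq-6$. If $DX$ has a finite-volume hyperbolic metric $h_0$, then $\vol_h(X)\geq\frac12\vol_{h_0}(DX)$.
\end{Cor}

\begin{proof}
We may assume that $\vol_h(X)<\infty$. The metrics $h_\delta$ of Lemma~\ref{lemma_double} are then complete and have finite volume. By Theorem~\ref{thm_integral},
\[
\vol_{h_0}(DX)\leq\E(DX,h_\delta)\leq2\vol_h(X)+O(\delta).
\]
Let $\delta\to0$.
\end{proof}

\end{document}
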